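\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition-no}{Definition}
\numberwithin{equation}{section}

\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Cocycle conjugacy beyond type I]{Cocycle conjugacy of automorphisms of an exact non-type I C*-algebra is never Borel}
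\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable exact C*-algebra that is not of type I. We prove that isomorphism of countable graphs is Borel reducible to cocycle conjugacy of automorphisms of $A$. Hence cocycle conjugacy is a complete analytic set, as Gardella and Lupini showed for the Cuntz algebra $\Ot$. No simplicity, regularity or $K$-theoretic assumption is needed, and automorphisms of order two in $\Out(A)$ suffice. The proof transplants every action of a finite group of order $d$ on $\Ot$ to an outer action on $\M_d(A)$. This is done in a Borel way that respects conjugacy, and the class of the action in equivariant $E$-theory changes only by a fixed direct summand. As a second application, the UCT problem reduces to crossed products by $\Z_2$ and $\Z_3$ of matrix algebras over any single nuclear C*-algebra not of type I, and in particular to crossed products of one UHF-algebra.
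\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A separable C*-algebra is of \emph{type I} if each of its irreducible representations has the compact operators in its range. Glimm showed in \cite{Gl} that this is the dividing line for the classification of representations. Outside this class the representation theory of the CAR algebra is always present, and with it all of its difficulties. This paper proves a result of the same kind for the classification of automorphisms. The part of the CAR algebra is played by the Cuntz algebra $\Ot$.

For a separable C*-algebra $A$, we give $\Aut(A)$ its usual Polish topology of pointwise norm convergence. An automorphism is \emph{inner} if it has the form $\Ad(u)$ for a unitary multiplier $u$, and $\Out(A)$ is the quotient of $\Aut(A)$ by the inner automorphisms. Two automorphisms are \emph{cocycle conjugate} when they become conjugate in $\Out(A)$. Since the work of Connes on factors, this has been the standard relation for classifying automorphisms of operator algebras. Its complexity is measured as follows.

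\begin{definition-no}
An equivalence relation $E$ on a standard Borel space is \emph{Borel reducible} to another such relation $F$ if some Borel map $f$ satisfies $xEx'\Leftrightarrow f(x)Ff(x')$. An analytic set is \emph{complete} if every analytic set is its preimage under a Borel map.
\end{definition-no}

A complete analytic set is not Borel. Isomorphism of countable graphs is a complete analytic set, and the isomorphism relation of every class of countable structures is Borel reducible to it \cite{FS}.

Gardella and Lupini proved in \cite{GL} that cocycle conjugacy of automorphisms of $\Ot$ is a complete analytic set, and that every \emph{Borel} isomorphism relation of countable structures reduces to it. They asked what can be said for other simple C*-algebras, and described this problem as wide open \cite[Section 6]{GL}. Their argument uses that $\Ot$ absorbs every unital Kirchberg algebra tensorially. A general simple C*-algebra need not have any nontrivial tensor factorization.

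Our main result, Theorem \ref{thm:main}, is the following. \emph{If a separable C*-algebra $A$ has an exact quotient that is not of type I, then isomorphism of countable graphs is Borel reducible to cocycle conjugacy of automorphisms of $A$. In particular, this relation is a complete analytic set.} The automorphisms we use are approximately inner and have order two in $\Out(A)$. On $\M_2(A)$ they can be taken to have order exactly two, and then the result holds for conjugacy as well.

For simple separable exact C*-algebras this gives a dichotomy. Either the algebra consists of the compact operators on a Hilbert space, and all its automorphisms are inner, or classifying its automorphisms is at least as hard as classifying arbitrary countable structures. The second alternative holds for UHF-algebras, irrational rotation algebras, the Jiang--Su algebra, Villadsen algebras, and reduced C*-algebras of free groups. The theorem also covers the full and reduced C*-algebras of every countable exact group that is not virtually abelian.

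For $\Ot$ itself, the reduction from graph isomorphism already follows by combining \cite{GL} with the later work of Paolini and Shelah \cite{PS} and of Laskowski and Ulrich \cite{LU}. Results for large classes of algebras were obtained for two finer relations. Kerr, Lupini and Phillips showed that conjugacy is not classifiable by countable structures for algebras absorbing the Jiang--Su algebra \cite{KLP}. Lupini showed the same for unitary equivalence on algebras without continuous trace \cite{Lu}. Neither result gives a lower bound for cocycle conjugacy.

The main result is deduced from a structure theorem for a finite group $\Gamma$ of order $d$ (Theorem \ref{thm:transplant}). There is an action $\alpha$ of $\Gamma$ on $\M_d(A)$, and a Borel map taking actions $\beta$ on $\Ot$ to outer actions $\alpha^\beta$ on $\M_d(A)$, which preserves conjugacy and satisfies
\[
(\M_d(A),\alpha^\beta)\simeq(\M_d(A),\alpha)\oplus(\Ot,\beta)
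\]
in equivariant $E$-theory. This also bears on the problem of whether all separable nuclear C*-algebras satisfy the Universal Coefficient Theorem (UCT). Barlak and Szab\'o reduced that problem to crossed products by finite cyclic groups of $\Ot$ \cite{BS1}, and then of the Razak--Jacelon algebra \cite{BS2}. Corollary \ref{cor:uct} shows that matrix algebras over any nuclear C*-algebra not of type I serve equally well.

The proof has three steps. We first construct one outer action on a unitization $B$ of $\M_d(A)$. Next we construct an equivariant twisted derivation $\partial$ from $B$ onto $\K\otimes\M_d(\Ot)$. An action $\beta$ determines an invariant copy $C_\beta$ of $\Ot$ in $\M_d(\Ot)$, and we show that the invariant subalgebra $\partial^{-1}(\K\otimes C_\beta)$ is isomorphic to $B$. This produces $\alpha^\beta$. Finally, we code graphs by abelian groups in a way that survives the addition of the unknown $K$-theory of $\alpha$.

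Several earlier ideas enter these steps. Building automorphisms of an arbitrary C*-algebra from almost central paths of unitaries is the method of Kishimoto, Ozawa and Sakai \cite{KOS}. We combine it with the excision of pure states of Akemann, Anderson and Pedersen \cite{AAP}. The derivation $\partial$ is a relative of Kirchberg's extension of Glimm's theorem \cite{Ki}; see \cite{No} for a covariant Glimm theorem for a given automorphism. Changing $K$-theory by passing to the kernel of a derivation is the theme of Putnam's excision theorem \cite{Pu} and of the orbit-breaking constructions in \cite{DPS}. The first symmetry of a UHF-algebra with unexpected $K$-theory is due to Blackadar \cite{Bl}.

Section \ref{sec:outer} constructs the action $\alpha$. Section \ref{sec:der} constructs $\partial$ and studies the subalgebras it defines. Section \ref{sec:sel} proves the structure theorem, and Section \ref{sec:main} deduces the main results.

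Throughout, Hilbert spaces are separable, ideals are closed and two-sided, and ``ucp'' stands for unital completely positive. We write $\M_n$ for the $n\times n$ matrices, $\Z_n$ for $\Z/n\Z$, and $M(\cdot)$ for the multiplier algebra.

\section{Constructing an outer action}\label{sec:outer}

\subsection{Background and notation}

Besides Arveson's extension theorem and quasicentral approximate units, we use the following known results.

\begin{enumerate}
\item[(B1)] A separable C*-algebra not of type I has two inequivalent irreducible representations with the same kernel \cite{Gl}.

\item[(B2)] (Voiculescu; see \cite[Section 1.7]{BO}.) Let $C\subseteq B(H)$ be separable and unital, and let $\kappa$ be a unital representation of $C$ vanishing on $C\cap\K(H)$. Then there are isometries $R_n$ with $\|cR_n-R_n\kappa(c)\|\to0$ for $c\in C$. Two faithful unital representations of $C$ whose ranges contain no nonzero compact operator are approximately unitarily equivalent.

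\item[(B3)] Exactness passes to quotients \cite{Ki}, and a separable unital exact C*-algebra embeds unitally in $\Ot$ \cite[Theorem 2.8]{KP}. If $C\subseteq B(H)$ is unital and exact, the inclusion is a pointwise norm limit of maps $c\mapsto\Xi(PcP)$, where $P$ is a finite rank projection and $\Xi\colon B(PH)\to B(H)$ is ucp \cite[Section 3.9]{BO}.

\item[(B4)] We have $\M_n(\Ot)\cong\Ot$. Every ucp map $\Ot\to\Ot$ is a pointwise norm limit of maps $x\mapsto s^*xs$, with $s$ an isometry \cite[Proposition 1.7]{KP}. Every unital endomorphism of $\Ot$ has the form $\lim_{t\to\infty}\Ad(w_t)$ for a continuous path of unitaries with $w_0=1$ \cite[Theorem 2.2]{DW}.

\item[(B5)] Equivariant $E$-theory \cite{GHT} is stable and half exact, homotopic equivariant asymptotic morphisms define the same class in it, and its equivalences descend to crossed products. We denote equivalence by $\simeq$. A tensor product with $\Ot$, carrying the trivial action, is equivalent to zero.
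\end{enumerate}

An endomorphism $\rho$ of a unital C*-algebra is \emph{approximately inner} if it is a pointwise limit of inner automorphisms. It then induces an isometry on every quotient, so $\rho^{-1}(J)=J$ for every ideal $J$. If $\rho$ and $\rho\circ\chi$ are approximately inner, then so is $\chi$.

We fix a finite group $\Gamma$ of order $d$, with left regular representation $\lambda\colon\Gamma\to\M_d$. We also fix a separable C*-algebra $A$ having an exact quotient that is not of type I. Let $\widetilde A$ be $A$ if $A$ is unital, and its unitization otherwise. Set
\[
B=\M_d(\widetilde A),\qquad \fa=\M_d(A).
\]
By (B1) and (B3), there are inequivalent irreducible representations $\pi\colon B\to B(H)$ and $\sigma\colon B\to B(H_\sigma)$ with a common kernel $N$, such that $\fa\not\subseteq N$ and $\overline B=B/N$ is exact. Neither range contains a nonzero compact operator, since otherwise $\pi$ and $\sigma$ would be equivalent. Images in $\overline B$ are denoted by a bar.

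\subsection{Domination of tuples}

\begin{definition}
Let $x=(x_i)$ and $y=(y_i)$ be tuples of unitaries with the same finite index set, and represent $C^*(x)$ faithfully and unitally on a Hilbert space $L$. We write $x\prec_\eps y$ if there is a ucp map $\Psi\colon C^*(y)\to B(L)$ with $\|\Psi(y_i)-x_i\|\le\eps$ for all $i$.
\end{definition}

By Arveson's theorem the choice of representation is irrelevant, and $x\prec_\eps y\prec_\delta z$ implies $x\prec_{\eps+\delta}z$. The relation persists when, for each $i$, the entries $x_i$ and $y_i$ are tensored with the same unitary in $\M_n$. If $\Psi=T^*\kappa(\cdot)T$ is a Stinespring dilation, then $\|\kappa(y_i)T-Tx_i\|\le\sqrt{2\eps}$. It follows that $x\prec_\eps y$ passes to tuples of words of length at most $l$, with error $l\sqrt{2\eps}$. It also follows that for each $*$-polynomial $p$ there is a constant $c_p$ with
\begin{equation}\label{eq:poly}
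\|p(x)\|\le\|p(y)\|+c_p\sqrt\eps.
\end{equation}

Let $F\subseteq U(B)$ be finite. For a tuple $x$ indexed by $F\sqcup\Gamma$, let $x\otimes\lambda$ be obtained by tensoring the entries indexed by $F$ with $1_d$, and the entry indexed by $g\in\Gamma$ with $\lambda_g$.

\begin{definition}
A unitary representation $v\colon\Gamma\to U(B)$ is \emph{$(F,\eps)$-absorbing} if $(\overline F,\overline v)\otimes\lambda\prec_\eps(\overline F,\overline v)$.
\end{definition}

Since $\lambda\otimes\lambda$ is a multiple of $\lambda$, the representation $\lambda\colon\Gamma\to\M_d\subseteq B$ is $(\varnothing,0)$-absorbing. We will improve it by successive conjugations. The conjugating unitaries come from the next lemma, which imitates a whole path of unitaries by a single unitary of $B$.

\begin{lemma}\label{lem:implant}
Let $C$ be a separable exact C*-algebra containing $\overline B$ unitally, and let $w\in C([0,1],C)$ be a unitary with $w(0)=1$. Given finite sets $F\subseteq U(B)$, $X\subseteq H$, $Y\subseteq N$ and $\eps>0$, there is $z\in U(B)$ such that:
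\begin{enumerate}
\item $\|[z,b]\|\le\|[w,\overline b]\|+\eps$ for $b\in F$;
\item $\|\pi(z-1)\zeta\|<\eps$ for $\zeta\in X$, and $\|(z-1)y\|<\eps$ for $y\in Y$;
\item $(\overline F,\overline z)\prec_\eps(\overline F,w)\prec_\eps(\overline F,\overline z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $\approx$ denotes an error that becomes arbitrarily small when the choices below are made in the order given. Replacing $C$ by $C([0,1],C)$ and $w$ by the path $s\mapsto w(s\,\cdot)$, we may assume that $(\overline F,w)\prec_0(\overline F,w(1))$. By (B2), we may assume that $C\subseteq B(H_\sigma)$ and $\overline b\approx\sigma(b)$ for $b\in F$. By (B3), choose $P$ and $\Xi$ with $\Xi(PcP)\approx c$ for $c\in\overline F\cup\{w(1)\}$.

Let $g_0,\dots,g_m$ be the piecewise linear partition of unity on $[0,1]$ with $g_j(j/m)=1$, where $m$ is large. Choose a finite rank positive contraction $k$ with $kP=P$ that almost commutes with $\overline F$ and with all $w(j/m)$. For a positive contraction $f\in B$, define a ucp map $\Theta\colon C([0,1],C)\to B(H_\sigma)\otimes B$ by
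\[
\Theta(x)=\sum_{j=0}^m g_j(k\otimes f)^{1/2}\,(x(j/m)\otimes1)\,g_j(k\otimes f)^{1/2}.
\]
Uniformly in $f$, the element $\Theta(w)$ is almost unitary and $\Theta(\overline b)\approx\sigma(b)\otimes1$ for $b\in F$. Choose also a finite rank positive contraction $k'$ with $k'k=k$ that almost commutes with $\sigma(F)$.

Fix a unit vector $\xi\in H_\sigma$. Let $\omega$ be the corresponding pure state, and put $\mathcal L=\{b\colon\sigma(b)\xi=0\}$, so that $\ker\omega=\mathcal L+\mathcal L^*$. Take $0\le h\le1$ such that $1-h$ is a strictly positive element of $\mathcal L\cap\mathcal L^*$. Let $e_n$ and $f_n$ be obtained by applying to $h$ continuous $[0,1]$-valued functions that are supported in $[1-1/n,1]$ and equal to $1$ at $1$, with $e_nf_n=f_n$. Then
\begin{equation}\label{eq:excise}
\|be_n\|\to0\quad(b\in\mathcal L),\qquad\|e_nbe_n-\omega(b)e_n^2\|\to0\quad(b\in B).
\end{equation}
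In any representation, $e_n$ converges strongly to the projection onto the vectors fixed by $h$, and each such unit vector induces $\omega$. Thus $\pi(e_n)\to0$ strongly, and $\sigma(e_n)$ converges strongly to the projection onto $\mathbb C\xi$.

Let $H_0$ be a finite dimensional subspace containing $k'H_\sigma$ and $\sigma(b^*)k'H_\sigma$ for $b\in F$. By Kadison's transitivity theorem, it has an orthonormal basis of the form $\xi_i=\sigma(a_i)\xi$. Consider the column
\[
S=\sum_i k'\xi_i\otimes e_na_i^*\in H_\sigma\otimes B.
\]
Extend $\xi_i\mapsto a_i$ to a linear map $\zeta\mapsto a_\zeta$ on $H_0$. For $\zeta\in k'H_\sigma$ and $b\in F$, we have $b^*a_\zeta-a_{\sigma(b^*)\zeta}\in\mathcal L$. So for large $n$, \eqref{eq:excise} gives
\[
SS^*\approx k'^2\otimes e_n^2,\qquad Sb\approx\sum_ik'\sigma(b)\xi_i\otimes e_na_i^*\approx(\sigma(b)\otimes1)S.
\]
After a small rescaling, $S$ is a contraction. Take $f=f_n$ in the definition of $\Theta$. On the C*-algebra $\{(x,b)\in C([0,1],C)\oplus B\colon x(0)=\overline b\}$, define a ucp map into $B$ by
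\[
\Phi(x,b)=S^*\Theta(x)S+(1-S^*S)^{1/2}b(1-S^*S)^{1/2}.
\]
Then $\Phi(\overline b,b)\approx b$ for $b\in F$, and $\Phi(w,1)=1+S^*(\Theta(w)-1)S$. Only the terms with $j\ge1$ contribute to $\Theta(w-1)$, so $k'^2\otimes e_n^2$ acts as a unit on it. Hence
\[
\Phi(w,1)^*\Phi(w,1)\approx1+S^*(\Theta(w)^*\Theta(w)-1)S\approx1,
\]
and likewise in the other order. Let $z$ be the unitary part of $\Phi(w,1)$.

Condition (1) follows from \eqref{eq:poly}, applied to the domination given by $\Phi$. Condition (2) holds for large $n$, because $\pi(e_n)\to0$ strongly and $N\subseteq\mathcal L^*$. Passing to the quotient by $N$, the map $\Phi$ gives the first relation in (3). For the second, let $\zeta\in PH_\sigma$. Then $(\id\otimes\sigma)(S)\zeta\approx\zeta\otimes\xi$, and this vector is fixed by $k\otimes\sigma(f)$. Therefore $P\sigma(z)P\approx Pw(1)P$. The ucp map $\Xi(P\sigma(\cdot)P)$ now shows that $(\overline F,w(1))\prec_\eps(\overline F,\overline z)$.
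\end{proof}

\begin{lemma}\label{lem:step}
For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $v$ is $(F,\delta)$-absorbing. Given finite sets $F'\subseteq U(B)$, $X\subseteq H$, $Y\subseteq N$ and $\delta'>0$, there is $z\in U(B)$ satisfying Lemma \ref{lem:implant}(2), such that $z^*vz$ is $(F',\delta')$-absorbing and
\[
\|[z,v_gbv_g^*]\|<\eps\qquad(b\in F,\ g\in\Gamma).
\]
\end{lemma}

\begin{proof}
Embed $\overline B$ unitally in $\Ot$, and omit the bars. Represent $\Ot\otimes\M_d$ on a Hilbert space $L$. The hypothesis and Arveson's theorem give a ucp map $\Ot\to B(L)$ taking $b\in F$ close to $b\otimes1$, and $v_g$ close to $v_g\otimes\lambda_g$. By nuclearity, some ucp map $B(L)\to\Ot\otimes\M_d$ almost fixes the latter elements. Compose these two maps with $\id\otimes\mathrm{tr}$ and apply (B4). We get an isometry $s\in\Ot\otimes\M_d$ such that
\[
(b\otimes1)s=s(b\otimes1)\quad(b\in F),\qquad(v_g\otimes1)s=s(v_g\otimes\lambda_g)\quad(g\in\Gamma)
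\]
hold up to $O(\sqrt\delta)$. Averaging over $\Gamma$ and taking the polar part, we make the second relation exact. The first then holds for each $v_gbv_g^*$ too, still up to $O(\sqrt\delta)$.

Put $m=2d$. For $t\in[0,1]$, define elements of $\Ot\otimes\M_m$ by
\[
u(t)=\exp\left(\frac{\pi t}{2}\begin{pmatrix}0&-s^*\\ s&0\end{pmatrix}\right),\qquad v(t)=u(t)^*(v\otimes1_m)u(t).
\]
Then $v(1)=(v\otimes\lambda)\oplus v'$ for a representation $v'$ in $\Ot\otimes\M_d$.

We define a path $w$ in $C=\Ot\otimes\M_m\otimes\M_m$ in two halves. The first half is $u(t)\otimes1_m$. It conjugates $v\otimes1\otimes1$ to $(v\otimes\lambda\otimes1_m)\oplus(v'\otimes1_m)$. In the second half, we multiply its endpoint on the right by $u(t)$, acting on $\Ot$ and on the last tensor factor in the first summand, and trivially in the second summand. Up to a permutation of matrix factors, $w^*vw$ thus runs through
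\[
v(t)\otimes1_m\qquad\text{and then}\qquad(v(t)\otimes\lambda)\oplus(v'\otimes1_m).
\]
Moreover, $\|[w,v_gbv_g^*]\|=O(\sqrt\delta)$ for $b\in F$. We take $\delta$ so small that this is less than $\eps/2$.

Consider the tuples of paths $x=(F',v(\cdot))$ and $y=(F',w^*vw)$. Every value of $x\otimes\lambda$ is a direct summand of a value of $y$. Since $\lambda$ contains the trivial representation, every value of $y$ is a direct sum of summands of values of $x\otimes\lambda$. Hence
\[
y\otimes\lambda\prec_0x\otimes\lambda\otimes\lambda\prec_0x\otimes\lambda\prec_0y.
\]
Apply Lemma \ref{lem:implant} to $w$, to a finite set containing $F'$, $v(\Gamma)$ and all $v_gFv_g^*$, and to a sufficiently small tolerance. The resulting $z$ satisfies the required estimates, and
\[
(F',z^*vz)\otimes\lambda\prec_{\delta'/2}y\otimes\lambda\prec_0y\prec_{\delta'/2}(F',z^*vz).\qedhere
\]
\end{proof}

\subsection{The model action}

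We write $\|\cdot\|_{\mathrm{ess}}$ for the norm in the Calkin algebra.

\begin{proposition}\label{prop:model}
There are an action $\alpha$ of $\Gamma$ on $B$ by approximately inner automorphisms, and a unitary representation $V$ of $\Gamma$ on $H$, such that:
\begin{enumerate}
\item $\pi\circ\alpha_g=\Ad(V_g)\circ\pi$ for $g\in\Gamma$;
\item the restriction of each $\alpha_g$ to $N$ is inner;
\item $\|\sum_g\pi(b_g)V_g\otimes\lambda_g\|\le\|\sum_g\pi(b_g)V_g\|_{\mathrm{ess}}$ for all $b_g\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varnothing=F_0\subseteq F_1\subseteq\cdots$ be finite sets with dense union in $U(B)$. Let $\delta_n\le2^{-n}$ be given by Lemma \ref{lem:step} for $\eps=2^{-n}$. Starting from $v^{(0)}=\lambda$, the lemma produces unitaries $z_n$ such that $v^{(n+1)}=z_n^*v^{(n)}z_n$ is $(F_{n+1},\delta_{n+1})$-absorbing. Put $Z_n=z_0\cdots z_{n-1}$. By the commutator estimates, $\Ad(v_g^{(n)})$ converges pointwise to an action $\alpha$, and $\Ad(Z_n)$ converges to an endomorphism $\rho$.

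At stage $n$, let $X$ and $Y$ contain the first $n$ terms of fixed dense sequences in $H$ and $N$, together with their images under left multiplication by $Z_n^*$. Then $\pi(Z_n)$ converges $*$-strongly to a unitary $U$, and $Z_n$ converges strictly to a unitary of $M(N)$. Since $v_g^{(n)}=Z_n^*\lambda_gZ_n$, this gives (2), and it gives (1) with $V_g=U^*\pi(\lambda_g)U$.

We have $\sum_g\pi(b_g)V_g=U^*\pi(\sum_g\rho(b_g)\lambda_g)U$, and $\pi(B)$ contains no nonzero compact operator. Therefore
\[
\Big\|\sum_g\pi(b_g)V_g\Big\|_{\mathrm{ess}}=\lim_n\Big\|\sum_g\pi(b_gv_g^{(n)})\Big\|\ge\limsup_n\Big\|\sum_g\pi(b_gv_g^{(n)})\otimes\lambda_g\Big\|.
\]
The inequality follows from \eqref{eq:poly} when the $b_g$ lie in the span of $\bigcup_nF_n$, and in general by density. Since $\pi(v_g^{(n)})\to V_g$ strongly, (3) follows.
\end{proof}

\section{Subalgebras defined by a derivation}\label{sec:der}

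Fix $\alpha$ and $V$ as in Proposition \ref{prop:model}, and set
\[
\K=\K(H),\qquad D=\M_d\otimes\Ot,\qquad I=\K\otimes D.
\]
The group $\Gamma$ acts on $D$ by $\gamma=\Ad(\lambda)\otimes\id$, and on $I$ by $\Ad(V)\otimes\gamma$. The homomorphism $\psi\colon B\to M(I)$ given by $\psi(b)=\pi(b)\otimes1$ is equivariant.

\subsection{A surjective derivation}

\begin{proposition}\label{prop:der}
There is an equivariant unital $*$-homomorphism $\varphi\colon B\to M(I)$ vanishing on $N$, such that $\partial=\varphi-\psi$ takes values in $I$ and has the following property. For every selfadjoint contraction $x\in I$, there are selfadjoint contractions $b_n\in\fa$ with $\|\partial b_n-x\|\to0$ and $\pi(b_n)\to0$ strongly.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the pointwise norm closure of the set of maps $\Ad(u)\circ\psi$, where $u\in1+I$ is an invariant unitary. It is completely metrizable. Its elements are equivariant, vanish on $N$, and agree with $\psi$ modulo $I$. For a selfadjoint contraction $x\in I$, a finite rank projection $P$ and $\eps>0$, let $\mathcal U(x,P,\eps)$ be the open set of those $\varphi\in\mathcal P$ for which some selfadjoint contraction $b\in\fa$ satisfies
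\[
\|(\varphi(b)-x)(P\otimes1)\|<\eps,\qquad\|\pi(b)P\|<\eps.
\]
We claim that these sets are dense. Composition with $\Ad(u)$ maps $\mathcal U(u^*xu,P',\eps/2)$ into $\mathcal U(x,P,\eps)$ when $P'$ is large. So it suffices to approximate $\psi$, on a finite selfadjoint set $F\subseteq B$, by an element of $\mathcal U(x,P,\eps)$. Enlarging $P$ and perturbing $x$, we assume that $P$ is invariant and $x\in B(PH)\otimes D$.

Since $D$ is nuclear, its identity map approximately factors through matrix algebras by ucp maps. Dilating both maps, we obtain a representation $\tau\colon D\to B(L)$ and a finite column $W\in L\otimes D$, such that $W^*W=1$ and $W^*(\tau(a)\otimes1)W\approx a$ on a prescribed finite set. We apply this to $a$ and $a^*a$ for each matrix entry $a$ of $x$, and get
\[
(\tau(a)\otimes1)W\approx Wa.
\]
We arrange the same for all $\gamma_g(a)$. We then replace $L$ by $\ell^2(\Gamma)\otimes L$, $\tau$ by $\bigoplus_g\tau\circ\gamma_g^{-1}$, and $W$ by $d^{-1/2}\sum_g\delta_g\otimes(\id\otimes\gamma_g)(W)$. The displayed relation persists, and now $W$ is fixed by $\mu\otimes\gamma$, where $\mu=\lambda\otimes1$. The selfadjoint contraction $\widetilde x=(\id\otimes\tau)(x)$ satisfies $(\widetilde x\otimes1)(P\otimes W)\approx(P\otimes W)x$.

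Choose an invariant finite rank positive contraction $k$ with $kP=P$ that almost commutes with $\pi(F)$. By Proposition \ref{prop:model}(3) and (B2), there is an isometry $R\colon H\otimes L\to H$ that approximately intertwines $(\pi\otimes1,V\otimes\mu)$ with $(\pi,V)$. Applying (B2) to infinitely many copies and keeping a distant one, we can make the range of $R$ almost orthogonal to that of $k$. After cutting down, averaging over $\Gamma$ and taking the polar part, $R$ is equivariant and $kR=0$.

The element $T=(R\otimes1)(k\otimes W)$ of $I$ is invariant and almost commutes with $\psi(F)$. Moreover, $T^2=0$, $T^*T=k^2\otimes1$ and $T^*(P\otimes1)=0$. Hence the invariant unitary $u=\exp(\frac{\pi}{2}(T-T^*))$ almost commutes with $\psi(F)$, and $u(P\otimes1)=(R\otimes1)(P\otimes W)$. By Kaplansky's theorem, there is a selfadjoint contraction $b\in\fa$ with $\pi(b)$ strongly close to $R\widetilde xR^*$. Then $\pi(b)P\approx0$ and
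\[
u^*\psi(b)u(P\otimes1)\approx u^*(R\widetilde x\otimes1)(P\otimes W)\approx u^*(R\otimes1)(P\otimes W)x=x.
\]
So $\Ad(u^*)\circ\psi\in\mathcal U(x,P,\eps)$, which proves the claim.

By Baire's theorem, some $\varphi$ belongs to all the sets $\mathcal U(x,P,\eps)$, since countably many of them suffice. Given $x$, there are then selfadjoint contractions $b_n\in\fa$ with $\varphi(b_n)\to x$ strictly and $\pi(b_n)\to0$ strongly. The bounded sequence $\partial b_n$ converges to $x$ strictly, and hence weakly in $I$. Suitable convex combinations of its tails converge in norm.
\end{proof}

Fix such a map $\varphi$. The map $\partial$ preserves adjoints and satisfies
\begin{equation}\label{eq:leibniz}
\partial(ab)=\psi(a)\,\partial b+\partial a\,\psi(b)+\partial a\,\partial b.
\end{equation}
Therefore, for each C*-subalgebra $C\subseteq D$, the set
\[
B_C=\{b\in B\colon\partial b\in\K\otimes C\}
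\]
is a unital C*-subalgebra of $B$ containing $N$. It is invariant if $C$ is. By Proposition \ref{prop:der} and successive approximation, every $x\in I$ equals $\partial b$ for some $b\in\fa$ with $\|b\|\le3\|x\|$. In particular,
\begin{equation}\label{eq:dist}
\dist(b,B_C)\le3\dist(\partial b,\K\otimes C).
\end{equation}
The same estimate holds inside $\fa$ and inside $\fa/(\fa\cap N)$.

\subsection{Lifting paths}

Let $\mathcal N$ be the set of bounded continuous functions $y\colon[0,\infty)\to\fa$ such that, as $t\to\infty$, $\pi(y(t))\to0$ $*$-strongly and $\partial y(t)$ converges in norm. Denote the limit by $q(y)$. By \eqref{eq:leibniz}, $\mathcal N$ is a C*-algebra and a $B$-bimodule, and $q\colon\mathcal N\to I$ is an equivariant $*$-homomorphism with $q(by)=\varphi(b)q(y)$. It is onto by Proposition \ref{prop:der} and linear interpolation, and it vanishes on $\mathcal N_0=C_0([0,\infty),\fa)$.

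Write $CI=C_0((0,1],I)$. The next lemma is a form of the Connes--Higson construction \cite{CH}.

\begin{lemma}\label{lem:cone}
There is an equivariant $*$-homomorphism $\Lambda\colon CI\to\mathcal N/\mathcal N_0$ with $b\Lambda(f)=\Lambda(\varphi(b)f)$ and $q(\Lambda(f))=f(1)$ for all $b\in B$ and $f\in CI$.
\end{lemma}

\begin{proof}
Choose a separable invariant C*-subalgebra $\mathcal S\subseteq\mathcal N$ with $B\mathcal S\subseteq\mathcal S$ and $q(\mathcal S)=I$. Let $(e_n)$ be an invariant approximate unit of $\mathcal S\cap\ker q$ that is quasicentral for $B$ and $\mathcal S$. Define $e(t)$ by interpolating linearly between $e_n(t)$ and $e_{n+1}(t)$ on intervals $[t_n,t_{n+1}]$. If $t_n\to\infty$ fast enough, then $e\in\ker q$. Modulo $\mathcal N_0$, the element $e$ commutes with $B$ and $\mathcal S$, and acts as a unit on $\mathcal S\cap\ker q$. Hence $\Lambda(h\otimes q(y))=h(1-e)y$, for $h\in C_0(0,1]$ and $y\in\mathcal S$, defines the required map.
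\end{proof}

For $Z\in U(B)$, let $\Delta(Z)=\psi(Z)^*\varphi(Z)$. This is a unitary in $1+I$.

\begin{corollary}\label{cor:path}
Let $Z\in U(B)$, and let $(u_s)_{s\in[0,1]}$ be a continuous path of unitaries in $1+I$ with $u_0=\Delta(Z)$. Then there are $z_t\in U(B)$ such that $\pi(z_t)\to1$ $*$-strongly, $\Delta(Zz_t)\to u_1$ in norm, and
\[
\limsup_{t\to\infty}\|[z_t,b]\|\le\max_s\|u_s\varphi(b)u_s^*-u_0\varphi(b)u_0^*\|\qquad(b\in B).
\]
If all the $u_s$ are invariant, then the $z_t$ can be chosen invariant.
\end{corollary}

\begin{proof}
Take a representative of the unitary $1+\Lambda(u_0^*u-1)$, averaged over $\Gamma$ in the invariant case. For large $t$, let $z_t$ be its unitary part. The commutator estimate holds because $\Lambda$ is a contractive bimodule map. Also $\Delta(z_t)=1+\psi(z_t)^*\partial z_t\to u_0^*u_1$, so
\[
\Delta(Zz_t)=\psi(z_t)^*\Delta(Z)\psi(z_t)\Delta(z_t)\to u_1.\qedhere
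\]
\end{proof}

\subsection{Lifting endomorphisms}

\begin{theorem}\label{thm:lift}
Let $\theta=\lim_{t\to\infty}\Ad(w_t)$ be an endomorphism of $D$, where $(w_t)$ is a continuous path of unitaries with $w_0=1$. Then there are an approximately inner endomorphism $\rho$ of $B$ and a unitary $U$ on $H$ such that $\pi\circ\rho=\Ad(U)\circ\pi$ and
\[
\rho(B_C)=B_{\theta(C)}
\]
for every C*-subalgebra $C\subseteq D$. If all the $w_t$ are invariant, then $\rho$ can be chosen equivariant.
\end{theorem}

\begin{proof}
Let $k$ be a finite rank positive contraction on $H$, with spectral decomposition $k=\sum_rrP_r$, where $\sum_rP_r=1$. Put
\[
u(t,k)=\sum_rP_r\otimes w_{tr}\in1+I.
\]
Call $k$ \emph{$\eta$-adapted} to a contraction $b\in B$ if the elements $[k,\pi(b)]$, $((1-k)\otimes1)\partial b$ and $\partial b\,((1-k)\otimes1)$ have norm less than $\eta$. This condition is convex in $k$.

Approximate $w$ on $[0,T]$ by polynomials with coefficients in $D$. This shows that $u(t,k)$ is norm continuous in $(t,k)$. It also gives $\eta(T,\eps)>0$ such that
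\[
\|\Ad(u(t,k))(\varphi(b))-\psi(b)-(\id\otimes\Ad(w_t))(\partial b)\|<\eps
\]
whenever $t\le T$ and $k$ is $\eta(T,\eps)$-adapted to $b$. Call $(t,k)$ \emph{$\eps$-good} for $b$ if $k$ is $\eta(t,\eps)$-adapted to $b$ and
\begin{equation}\label{eq:good}
\|(\id\otimes(\Ad(w_s)-\theta))(\partial b)\|<\eps\qquad\text{for all }s\ge t.
\end{equation}
In that case $\Ad(u(t,k))(\varphi(b))$ is within $2\eps$ of $\varphi'(b):=\psi(b)+(\id\otimes\theta)(\partial b)$.

Fix dense sequences $(a_j)$ and $(c_j)$ in the unit balls of $B$ and $\ker\partial$. We construct unitaries $Z_n\in B$, pairs $(t_n,k_n)$ with $k_n$ invariant, and increasing finite sets $F_n$ of contractions, such that:
\begin{enumerate}
\item[(a)] $(t_n,k_n)$ is $2^{-n}$-good for every $b\in F_n$;
\item[(b)] $\|\Delta(Z_n)-u(t_n,k_n)\|<2^{-n}$;
\item[(c)] $F_n$ contains $a_j$ and $Z_n^*c_jZ_n$ for $j<n$;
\item[(d)] $\|[Z_n^*Z_{n+1},b]\|<8\cdot2^{-n}$ for $b\in F_n$.
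\end{enumerate}
Start with $Z_0=1$, $t_0=0$, $k_0=0$ and $F_0=\varnothing$.

Given stage $n$, put $\eps=2^{-n}$. Choose $t'\ge t_n$ for which \eqref{eq:good} holds with $\eps/2$ on $F_n\cup\{a_n\}$. Let $\eta=\min\{\eta(t_n,\eps),\eta(t',\eps/2),\eps/4\}$, and write $b_j=Z_n^*c_jZ_n$ for $j\le n$. From an invariant quasicentral approximate unit, choose $k'$ that is $\eta$-adapted to $F_n\cup\{a_n\}$ and satisfies
\[
\|[k',\pi(b_j)]\|<\eta,\qquad\|[u(t',k'),\psi(b_j)]\|<\eta\qquad(j\le n).
\]
Join $\Delta(Z_n)$ to $u(t_n,k_n)$ by the short arc, then move $k_n$ linearly to $k'$, and then increase $t_n$ to $t'$. For $b\in F_n$, every unitary on this path conjugates $\varphi(b)$ to within $4\eps$ of $\varphi'(b)$. Apply Corollary \ref{cor:path} to this path, and set $Z_{n+1}=Z_nz_t$ and $(t_{n+1},k_{n+1})=(t',k')$. Conditions (b) and (d) hold for large $t$.

It remains to check (a) for the new elements $b_j'=Z_{n+1}^*c_jZ_{n+1}=z_t^*b_jz_t$. Since $\partial c_j=0$, we have $\varphi(b_j')=\Delta(Z_{n+1})^*\psi(b_j')\Delta(Z_{n+1})$. Hence, as $t\to\infty$,
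\[
\|\partial b_j'\|=\|[\psi(z_t)\Delta(Z_{n+1})\psi(z_t)^*,\psi(b_j)]\|\longrightarrow\|[u(t',k'),\psi(b_j)]\|<\eta.
\]
Similarly, $\|[k',\pi(b_j')]\|\to\|[k',\pi(b_j)]\|<\eta$. Thus $(t',k')$ is $\eps/2$-good for $b_j'$ when $t$ is large, which completes the recursion. Since $\pi(z_t)\to1$, taking $t$ large at each stage also makes $\pi(Z_n)$ converge $*$-strongly to a unitary $U$.

By (c) and (d), $\rho=\lim_n\Ad(Z_n)$ exists and $\rho(Z_n^*c_jZ_n)\to c_j$. So $\ker\partial\subseteq\rho(B)$. By (a) and (b),
\[
\partial\rho(b)=\lim_n\Ad(\psi(Z_n))\big(\Ad(\Delta(Z_n))(\varphi(b))-\psi(b)\big)=(\Ad(U)\otimes\theta)(\partial b).
\]
As $\partial$ is onto, it follows that $\rho(B)=B_{\theta(D)}$. As $\theta$ is injective, the same formula then gives $\rho(B_C)=B_{\theta(C)}$. If the $w_t$ are invariant, then all the paths above, and hence all the $Z_n$, can be taken invariant.
\end{proof}

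\subsection{Computing equivariant $E$-theory}

Let $Q$ be either $\fa$ or $\fa/(\fa\cap N)$. The maps $\varphi$, $\psi$ and $\partial$ are defined on $Q$, and we put $Q_C=\{b\in Q\colon\partial b\in\K\otimes C\}$.

\begin{theorem}\label{thm:E}
If $C\subseteq D$ is an invariant C*-subalgebra, then $Q_C\simeq Q\oplus C$.
\end{theorem}

\begin{proof}
Put $J=\K\otimes C$. Let $\mathcal E$ be the C*-algebra of pairs $(b,f)\in Q\oplus C([0,1],M(I))$ such that
\[
f(r)-\psi(b)\in I\ \text{ for all }r,\qquad f(0)=\varphi(b),\qquad f(1)-\psi(b)\in J.
\]
The map $(b,f)\mapsto(b,f(1))$ has kernel $C_0((0,1),I)$, which is equivalent to zero by (B5). Its image is $\{(b,\psi(b)+x)\colon b\in Q,\ x\in J\}$, an equivariantly split extension of $Q$ by $J$. Hence $\mathcal E\simeq Q\oplus J\simeq Q\oplus C$.

Identify $Q_C$ with the pairs in $\mathcal E$ for which $f$ is constant. We show that this inclusion is an equivalence. By the Bartle--Graves theorem, $\Lambda$ has a continuous lift $CI\to\mathcal N$. Let $\Lambda_t\colon CI\to Q$ be its value at time $t$. For $(b,f)\in\mathcal E$ and $s\in[0,1]$, put
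\[
y_t(s)=\Lambda_t\big(r\mapsto f(sr)-\varphi(b)\big)
\]
and
\[
\mathcal H_t(b,f)(s)=\big(b+y_t(s),\ r\mapsto\psi(y_t(s))+f(s+r-sr)\big).
\]
By compactness, the limits below are uniform in $r$ and $s$.

This pair satisfies the conditions defining $\mathcal E$, except the one at $r=0$. That condition holds asymptotically, because $\partial y_t(s)\to f(s)-\varphi(b)$. Subtracting $1-r$ times the error, we may regard $\mathcal H_t$ as taking values in $C([0,1],\mathcal E)$. Its first coordinate is an equivariant asymptotic morphism by Lemma \ref{lem:cone}. So is its second coordinate, since $\psi(y_t(s))\to0$ strictly and $f(r)-\psi(b)\in I$.

At $s=0$, this asymptotic morphism is asymptotically the identity of $\mathcal E$. At $s=1$ the second coordinate is constant, and $\partial(b+y_t(1))\to f(1)-\psi(b)\in J$. By \eqref{eq:dist}, its values are asymptotically in $Q_C$. We thus obtain an equivariant asymptotic morphism $\mathcal E\to Q_C$ that is asymptotically the identity on $Q_C$. The homotopy $\mathcal H$ shows that it is also a right inverse of the inclusion.
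\end{proof}

\section{Borel selection of actions}\label{sec:sel}

We write $\Act(\Gamma,B)$ for the Polish space of actions of $\Gamma$ on $B$, and similarly for $\Ot$. For $\beta\in\Act(\Gamma,\Ot)$, the formula
\[
\iota_\beta(x)=\sum_{g\in\Gamma}e_{g,g}\otimes\beta_{g^{-1}}(x)
\]
defines a unital equivariant embedding $(\Ot,\beta)\to(D,\gamma)$. Let $C_\beta$ be its range, and let $B_\beta=B_{C_\beta}$.

\subsection{Selecting an isomorphism}

\begin{lemma}\label{lem:select}
For every $\beta$, the algebra $\pi(B_\beta)$ is irreducible. Moreover, there is a Borel map assigning to $\beta$ an approximately inner endomorphism $\rho_\beta$ of $B$ with range $B_\beta$.
\end{lemma}

\begin{proof}
Since $D\cong\Ot$, the algebra $C_\beta$ is the range of a unital endomorphism of $D$. By (B4) and Theorem \ref{thm:lift}, $B_\beta$ is the range of some $\rho=\lim_n\Ad(Z_n)$ with $\pi\circ\rho$ irreducible. Taking $z=Z_mZ_n^*$, with $n$ large and $m$ much larger, we obtain the following property. Given finite sets $F\subseteq B_\beta$ and $G\subseteq B$, and $\eps>0$, some $z\in U(B)$ satisfies
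\[
\|[z,c]\|<\eps\quad(c\in F),\qquad\dist(zbz^*,B_\beta)<\eps\quad(b\in G).
\]
We now run the one-sided intertwining argument of \cite[Proposition 2.3.5]{Ro} with Borel choices.

Let $(a_j)$ be dense in $B$. By \eqref{eq:dist},
\[
\dist(b,B_\beta)=\inf_j\big(\|b-a_j\|+3\dist(\partial a_j,\K\otimes C_\beta)\big).
\]
This is a Borel function of $\beta$, since $\iota_\beta$ depends continuously on $\beta$. By \cite[Theorem 12.13]{Ke}, there are Borel maps $\beta\mapsto c_i(\beta)$ enumerating a dense subset of $B_\beta$.

Put $F_0=\varnothing$. Let $z_n$ be the first term of a fixed dense sequence in $U(B)$ that commutes with $F_n$ to within $2^{-n}$, and for which each $\Ad(z_n\cdots z_0)(a_j)$ with $j\le n$ is within $2^{-n}$ of some $c_i(\beta)$. Form $F_{n+1}$ by adding to $F_n$ the element $c_n(\beta)$ and the first such $c_i(\beta)$ for each $j$. All these choices are Borel. The maps $\Ad(z_n\cdots z_0)$ converge pointwise to an endomorphism $\rho_\beta$ with values in $B_\beta$. Every $c\in F_{n+1}$ is within $2^{-n}$ of $\rho_\beta(\Ad(z_n\cdots z_0)^{-1}(c))$, so the range is all of $B_\beta$.
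\end{proof}

\subsection{Transplanting actions from $\Ot$}

\begin{theorem}\label{thm:transplant}
There is a Borel map $\beta\mapsto\alpha^\beta$ from $\Act(\Gamma,\Ot)$ to $\Act(\Gamma,B)$ with the following properties.
\begin{enumerate}
\item Each $\alpha_g^\beta$ is approximately inner, and so leaves every ideal invariant.
\item If $\beta$ and $\beta'$ are conjugate, then $\alpha^\beta$ and $\alpha^{\beta'}$ are conjugate by an approximately inner automorphism.
\item For $g\ne1$, the largest ideal of $\fa$ on which $\alpha_g^\beta$ is inner is $\fa\cap N$.
\item For $Q=\fa$ and for $Q=\fa/(\fa\cap N)$, we have
\[
(Q,\alpha^\beta)\simeq(Q,\alpha)\oplus(\Ot,\beta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\alpha_g^\beta=\rho_\beta^{-1}\circ\alpha_g\circ\rho_\beta$. The map $\beta\mapsto\alpha^\beta$ has Borel graph, so it is Borel. Property (1) holds because $\rho_\beta$ and $\alpha_g$ are approximately inner. The map $\rho_\beta$ induces an isomorphism $(Q,\alpha^\beta)\cong(Q_{C_\beta},\alpha)$, so (4) follows from Theorem \ref{thm:E}.

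For (2), suppose that $\beta'=\vartheta\beta\vartheta^{-1}$. Then $\theta=\id_{\M_d}\otimes\vartheta$ maps $C_\beta$ onto $C_{\beta'}$. By (B4), $\theta$ is implemented asymptotically by a path in $1\otimes\Ot$, and this path is invariant. Theorem \ref{thm:lift} gives an equivariant approximately inner automorphism $\rho$ of $B$ with $\rho(B_\beta)=B_{\beta'}$. The automorphism $\rho_{\beta'}^{-1}\circ\rho\circ\rho_\beta$ is the required conjugacy.

For (3), note that $\rho_\beta(N)=N$. By Proposition \ref{prop:model}(2), $\alpha_g^\beta$ is inner on $N$, and hence on $\fa\cap N$. Suppose that it is inner on an ideal not contained in $N$. Applying $\rho_\beta$, we get an ideal $J$ of $B_\beta$ with $\pi(J)\ne0$ on which $\alpha_g=\Ad(u)$ for some $u\in M(J)$. Since $\pi(J)$ is irreducible, we may rescale $u$ so that $\pi(u)=V_g$. Then $\pi(b)-\pi(bu^*)V_g=0$ for $b\in J$. By Proposition \ref{prop:model}(3),
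\[
\pi(b)\otimes1-\pi(bu^*)V_g\otimes\lambda_g=0.
\]
As $g\ne1$, this forces $\pi(b)=0$ for all $b\in J$, a contradiction.
\end{proof}

\section{Cocycle conjugacy of automorphisms}\label{sec:main}

\subsection{Abelian groups modulo a fixed summand}

We use the following theorem of Laskowski and Ulrich \cite{LU}, which extends \cite{PS}. If a countable commutative ring has uncountably many countable modules up to isomorphism, then graph isomorphism is Borel reducible to isomorphism of its countable modules. This applies to $R=\Z[\frac12]$. The coding by four submodules used below goes back to Brenner and Butler \cite{BB}.

\begin{lemma}\label{lem:groups}
Let $K$ be a countable abelian group. There is a Borel map $X\mapsto G_X$ from countable graphs to countably infinite torsion free $2$-divisible abelian groups such that
\[
X\cong X'\iff G_X\cong G_{X'}\iff K\oplus G_X\cong K\oplus G_{X'}.
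\]
\end{lemma}

\begin{proof}
For an abelian group $G$ and a set $P$ of primes, let $G[P]$ be the subgroup of elements divisible by all but finitely many $p\in P$. Partition the set $\mathbb P$ of odd primes into infinite sets $P_0,\dots,P_3$ as follows. Whenever $x\in K$ and the set $\{p\colon x\notin pK\}$ is infinite, each $P_i$ must meet it in an infinite set. This is possible because $K$ is countable. Then $K[P_i]=K[\mathbb P]$ for each $i$.

By the theorem just quoted, it suffices to code countable $R$-modules $X$ instead of graphs. Let $F$ be the free $R$-module on $X\sqcup(X\times X\times\{0,1,2,\dots\})$. Define an endomorphism $f$ of $F$ by
\[
f[x]=0,\qquad f[x,y,0]=[x]+[y]-[x+y],\qquad f[x,y,n+1]=[x,y,n].
\]
Its cokernel is $X$. In $F^2$, let $Y_0=F\oplus0$ and $Y_1=0\oplus F$, let $Y_2$ be the diagonal, and let $Y_3$ be the graph of $f$. Put
\[
G=G_X=F^2+\sum_{i=0}^3\sum_{p\in P_i}p^{-1}Y_i\subseteq\Q F^2.
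\]
This construction is Borel and preserves isomorphism.

For $p\in P_i$, the localization of $G$ at $p$ is that of $F^2+p^{-1}Y_i$. Since $F^2/Y_i$ is free, it follows that $G[P_i]=G\cap\Q Y_i$. Hence $G=\sum_iG[P_i]$ and $G[\mathbb P]=0$. So $G$ can be recovered from $L=K\oplus G$ as
\[
G\cong\Big(\sum_iL[P_i]\Big)\Big/L[\mathbb P].
\]

An isomorphism $G_X\to G_{X'}$ extends to a $\Q$-linear map respecting the four subspaces $\Q Y_i$. It therefore has the form $T\oplus T$, with $Tf=f'T$. Moreover,
\[
F=\{x\in\Q F\colon(x,0)\in G\text{ and }(0,x)\in G\}.
\]
Indeed, the first condition makes $x$ integral at the primes in $P_1$. The second makes it integral at the other odd primes, because $Y_0$, $Y_2$ and $Y_3$ are graphs of endomorphisms of $F$. Thus $T(F)=F'$, and the cokernels $X$ and $X'$ are isomorphic.
\end{proof}

\subsection{The Borel reduction}

We need the following result of Gardella and Lupini \cite[Sections 5.5--5.7, with $p=2$]{GL}, which builds on an example of Izumi \cite[Lemma 4.7]{Iz}. There is a Borel map $G\mapsto\beta_G$ from countably infinite uniquely $2$-divisible abelian groups to $\Act(\Z_2,\Ot)$, such that isomorphic groups give conjugate actions and $K_0(\Ot\rtimes_{\beta_G}\Z_2)\cong G$.

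\begin{theorem}\label{thm:main}
Let $A$ be a separable C*-algebra with an exact quotient that is not of type I. Then isomorphism of countable graphs is Borel reducible to each of the following relations:
\begin{enumerate}
\item conjugacy of automorphisms of $\M_2(A)$ of order two;
\item cocycle conjugacy of automorphisms of $\M_2(A)$ of order two;
\item cocycle conjugacy of approximately inner automorphisms of $A$ that have order two in $\Out(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Gamma=\Z_2$ and $Q=\fa/(\fa\cap N)$. Apply Lemma \ref{lem:groups} to the countable group $K=K_0(Q\rtimes_\alpha\Z_2)$. For a graph $X$, let $\alpha_X\in\Aut(B)$ be the generator of $\alpha^\beta$, where $\beta=\beta_{G_X}$. The map $X\mapsto\alpha_X$ is Borel. By Theorem \ref{thm:transplant}(2), isomorphic graphs give automorphisms that are conjugate by an approximately inner automorphism. By Theorem \ref{thm:transplant}(4),
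\[
K_0(Q\rtimes_{\alpha_X}\Z_2)\cong K\oplus G_X.
\]

Conversely, suppose that $\alpha_{X'}=\Ad(u)\circ\chi\alpha_X\chi^{-1}$ on $\fa$, with $\chi\in\Aut(\fa)$ and $u$ a unitary multiplier. By Theorem \ref{thm:transplant}(3), $\chi(\fa\cap N)=\fa\cap N$, so this equation descends to $Q$. Write $\vartheta$ for the automorphism of $Q$ induced by $\chi\alpha_X\chi^{-1}$. Both $\vartheta$ and $\Ad(u)\circ\vartheta$ square to the identity, so $u\vartheta(u)$ is central in $M(Q)$. It is a scalar, because $Q$ is primitive. After rescaling $u$, we have $u\vartheta(u)=1$. The two $\Z_2$-actions on $Q$ are then cocycle conjugate, so their crossed products are isomorphic. Hence $K\oplus G_X\cong K\oplus G_{X'}$, and $X\cong X'$. This proves (1) and (2).

For (3), let $\chi$ be any approximately inner automorphism of $B=\M_2(\widetilde A)$. Choose a unitary $y_0$ such that $\Ad(y_0)\circ\chi$ almost fixes the matrix units. The element $\sum_ie_{i1}y_0\chi(e_{1i})$ is then invertible. Its unitary part $y$ satisfies
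\[
\Ad(y)\circ\chi=\id_{\M_2}\otimes\chi^\circ
\]
for an approximately inner automorphism $\chi^\circ$ of $\widetilde A$. Taking $y_0$ to be the first suitable term of a fixed dense sequence makes $\chi\mapsto\chi^\circ$ Borel.

Let $\tau_X$ be the restriction of $\alpha_X^\circ$ to $A$. A unitary of $B$ that commutes with $\M_2$ belongs to $1\otimes\widetilde A$. Hence $\chi\mapsto\chi^\circ$ is multiplicative modulo inner automorphisms. It follows that $\tau_X^2$ is inner, and that $X\cong X'$ implies that $\tau_X$ and $\tau_{X'}$ are cocycle conjugate. By Theorem \ref{thm:transplant}(3), $\tau_X$ is not inner. Finally, if $\tau_X$ and $\tau_{X'}$ are cocycle conjugate, then so are $\alpha_X$ and $\alpha_{X'}$ on $\fa$, and therefore $X\cong X'$.
\end{proof}

\begin{corollary}\label{cor:analytic}
Let $A$ be a separable C*-algebra with an exact quotient that is not of type I. Then cocycle conjugacy is a complete analytic subset of $\Aut(A)\times\Aut(A)$, and the isomorphism relation of every class of countable structures is Borel reducible to it.
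\end{corollary}

\begin{proof}
The relation is analytic, since the unitary group of $M(A)$ is Polish in the strict topology. The rest follows from Theorem \ref{thm:main} and the corresponding properties of graph isomorphism \cite{FS}.
\end{proof}

\begin{corollary}
For a simple separable exact C*-algebra $A$, the following are equivalent:
\begin{enumerate}
\item cocycle conjugacy of automorphisms of $A$ is Borel;
\item graph isomorphism is not Borel reducible to cocycle conjugacy of automorphisms of $A$;
\item $A$ is isomorphic to the algebra of compact operators on a Hilbert space.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebras in (3) are exactly the simple C*-algebras of type I, and all their automorphisms are inner. In every other case Corollary \ref{cor:analytic} applies.
\end{proof}

\subsection{The UCT problem}

Let $p_1$ and $p_2$ be distinct primes. Barlak and Szab\'o proved that every separable nuclear C*-algebra satisfies the UCT, provided that all crossed products of $\Ot$ by $\Z_{p_1}$ and by $\Z_{p_2}$ do \cite[Theorem 4.17]{BS1}.

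\begin{corollary}\label{cor:uct}
Fix a separable nuclear C*-algebra $A$ that is not of type I. The following are equivalent:
\begin{enumerate}
\item every separable nuclear C*-algebra satisfies the UCT;
\item for $p\in\{p_1,p_2\}$, the crossed product of $\M_p(A)$ by every pointwise outer action of $\Z_p$ satisfies the UCT.
\end{enumerate}
In particular, the UCT problem is equivalent to its special case for crossed products of the UHF-algebra $\M_{6^\infty}$ by $\Z_2$ and $\Z_3$.
\end{corollary}

\begin{proof}
The crossed products in (2) are nuclear, so (1) implies (2). Assume (2), and let $\beta$ be an action of $\Z_p$ on $\Ot$. By Theorem \ref{thm:transplant}, $\alpha^\beta$ is pointwise outer on $\M_p(A)$, and its crossed product is equivalent in $E$-theory to
\[
(\M_p(A)\rtimes_\alpha\Z_p)\oplus(\Ot\rtimes_\beta\Z_p).
\]
All these algebras are nuclear, so this is a $KK$-equivalence. The UCT passes to direct summands, so $\Ot\rtimes_\beta\Z_p$ satisfies it. Now apply the theorem of Barlak and Szab\'o.
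\end{proof}

\section{Final comments and remarks}

Theorem \ref{thm:main} is a lower bound that holds uniformly in $A$. We have not determined the exact complexity of cocycle conjugacy, which may depend on the algebra.

Exactness was used only to construct the action in Proposition \ref{prop:model}. Its essential role is in the second relation of Lemma \ref{lem:implant}(3), where a finite dimensional compression has to dominate a whole tuple. The rest of the argument applies whenever such an action is given.

\begin{question}
Is cocycle conjugacy of automorphisms a complete analytic set for every simple separable C*-algebra that is not exact?
\end{question}

Our invariants come from elements of finite order in $\Out(A)$, so an affirmative answer to the next question would call for a different method.

\begin{question}
Is there a simple separable C*-algebra $A$, not of type I, such that $\Out(A)$ is torsion free?
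\end{question}

\end{document}
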